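# The exact chromatic number of random Kneser graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a random subgraph of the Kneser graph $KG_{n,k}$, with each edge kept with constant probability, has chromatic number exactly $n-2k+2$ with high probability once $k\ge(\frac12+\varepsilon)\log_2\log_2 n$. The constant $\frac12$ is best possible. This answers a question of Kupavskii. We also show that every $(n-2k+1)$-colouring of $KG_{n,k}$ has at least $(4-o(1))^k$ monochromatic edges, where the base $4$ is best possible. Finally, we obtain the exact chromatic number of random Kneser hypergraphs of even uniformity in the same range.

## 1. Introduction

The Kneser graph $KG_{n,k}$ has the $k$-subsets of $[n]$ as vertices, two being adjacent when they are disjoint. Lovász [10] proved that $\chi(KG_{n,k})=n-2k+2$ for $n\ge 2k$. Let $KG_{n,k}(p)$ be obtained by keeping each edge independently with probability $p$.

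Kupavskii [8] asked whether, for some $k=k(n)$, we have $\chi(KG_{n,k}(1/2))=n-2k+2$ with high probability (whp). In [9] he notes that this is open whenever $n-2k\to\infty$, asks the same question for hypergraphs, and conjectures that at most $4$ colours are lost when $k\gg\log n$. Following [8, 1, 9], the best bound was that of Kiselev and Kupavskii [7]:
$$\chi(KG_{n,k}(1/2))\ge n-2k-10\quad\text{whp, if } k\ge(1+\varepsilon)\log_2\log_2 n .$$

We remove the loss and locate the threshold for $k$. Put $\rho(k)=\sqrt k\,(\log k)^2$. In the following theorems $C$ is a sufficiently large absolute constant.

**Theorem 1.** *Let $n\ge 2k$ and $n\to\infty$.*

*(a) If $\log_2\log_2 n\le 2k-C\rho(k)$ and $p\ge k^{-1/25000}$, then whp $\chi(KG_{n,k}(p))=n-2k+2$.*

*(b) If $\log_2\log_2 n\ge 2k$ and $p<1$ is fixed, then whp $\chi(KG_{n,k}(p))<n-2k+2$.*

Part (a) is the new result. Part (b) is the construction of [9, §5].

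A related problem asks for the least number of monochromatic edges in an $(n-2k+1)$-colouring of $KG_{n,k}$ [7, §2.1]. It goes back to an exercise of Björner [11, §3.5]. The standard colouring has $\frac12\binom{2k}{k}$ such edges. The best lower bound was $2^{-k}\binom{2k}k$, deduced in [7] from a construction of Kaiser and Stehlík [6].

**Theorem 2.** *For large $k$ and all $n\ge 2k$, every colouring of $KG_{n,k}$ with $n-2k+1$ colours has a colour class spanning at least $4^k2^{-C\rho(k)}$ edges.*

The edges of the Kneser hypergraph $KG^r_{n,k}$ are the families of $r$ pairwise disjoint $k$-sets. Alon, Frankl and Lovász [2] proved that $\chi(KG^r_{n,k})=\lceil (n-r(k-1))/(r-1)\rceil$ for $n\ge rk$. The lower bounds for its random subhypergraphs in [1, 9] lose an additive term.

**Theorem 3.** *Fix an even $r\ge4$ and let $n\ge rk$. Under the hypotheses of Theorem 1(a), whp $\chi(KG^r_{n,k}(p))=\chi(KG^r_{n,k})$.*

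**Method.** The blow-up method of [9] finds a large monochromatic complete bipartite graph. This cannot give the exact value, because with $n-2k+1$ colours the monochromatic edges may form a matching. We instead study the set $Z$ of edges that carry the Borsuk–Ulam obstruction.

- Topology forces $Z$ to contain a long path (§3).
- For a suitable test map (§4), the colouring is rigid around each edge of $Z$. This forces a rare local defect of the random graph nearby (§5).
- Long paths of defects are so rare that a suitable ordering of the ground set avoids them all (§2).

We use Fan's alternating sign vectors [4], the homological proof of the Borsuk–Ulam theorem [12], and the Gromov–Milman derivation of concentration from a Poincaré inequality [5]. The rigid structure in §5 resembles Chen's theorem on optimal colourings [3]. The idea of reducing to a small ground set by removing stars comes from [7].

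Throughout, $k$ is sufficiently large and implied constants are absolute. We write $A-a+x$ for $(A\setminus\{a\})\cup\{x\}$.

## 2. A deterministic criterion

In §§2–5, $V$ is a set with $2k<|V|\le k^7$, and $G$ is a spanning subgraph of the Kneser graph on the $k$-subsets of $V$. Adjacency refers to $G$. Put
$$R=10,\quad q=250,\quad t=\lceil k^{0.9}\rceil,\quad \kappa=k^{0.95},\quad L=\lceil\sqrt k\rceil .$$

A *pair* is an ordered pair $e=(A,B)$ of disjoint $k$-subsets of $V$. Its reverse is $\bar e=(B,A)$, and $O_e=V\setminus(A\cup B)$. The *distance* between $(A,B)$ and $(A',B')$ is $\max(|A\setminus A'|,|B\setminus B'|)$. A *path* is a sequence of pairs with consecutive distances at most $1$. A $k$-set $B'$ is *near* $B$ if $|B'\setminus B|\le R$.

Consider the following properties of $e=(A,B)$.

**(P0)** For each $x\in O_e$, any at most $q$ $k$-sets near $B$ and disjoint from $A+x$ have at least $\kappa$ common neighbours contained in $A+x$.

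**(P1)** For each $(k+R)$-set $S\supseteq A$, any at most $q$ $k$-sets near $B$ and disjoint from $S$ have more than $k^8$ common neighbours contained in $S$.

**(P2)** For all disjoint $(k+R)$-sets $S\supseteq A$ and $S'\supseteq B$, there is an edge between any $t$ $k$-subsets of $S$ and any $t$ $k$-subsets of $S'$.

**(P3)** Given lists $\Lambda(v)\subseteq O_e$ of size at most $3$ for $v\in A\cup B$, call $(a,b)\in A\times B$ *full* if $A-a+x$ is adjacent to $B-b+y$ for all distinct $x\in\Lambda(a)+b$ and $y\in\Lambda(b)+a$. For every choice of lists, every $I\times J\subseteq A\times B$ with $|I|,|J|\ge t$ contains a full $(a,b)$.

**(P4)** Let $I_1,I_2\subseteq A$ be disjoint sets of size at least $\kappa/2$, and let $f:I_1\cup I_2\to O_e$ satisfy $f(I_1)\cap f(I_2)=\emptyset$. Then more than $t|I_1|$ of the sets $A-a-a'+f(a)+f(a')$, with $a\in I_1$ and $a'\in I_2$, are adjacent to $B$.

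Call a pair $e$

- *weak* if (P0) fails for $e$ or $\bar e$;
- *suspect* if it is within distance $2$ of a weak pair;
- *dangerous* if one of (P1)–(P4) fails for $e$ or $\bar e$, or if a path of suspect pairs leads from $e$ to a pair at distance $L$ from $e$;
- *safe* if it is not dangerous.

These notions are invariant under reversal. Whether $e$ is dangerous depends only on the edges within distance $2L$ of $e$, since a path can be stopped when it first reaches distance $L$.

**Lemma 4.** *If edges are kept independently with probability $p\ge k^{-1/25000}$, then each pair is dangerous with probability at most $\exp(-k^{1.4})$.*

*Proof.* We have $p^q\ge k^{-0.01}$. Each of (P0) and (P1) has $k^{O(1)}$ instances. They concern binomial variables of mean at least $k^{0.99}$ and $k^9$, respectively.

Each of (P2)–(P4) has $\exp(O(k\log k))$ instances. An instance of (P2) fails with probability at most $\exp(-pt^2)$. An instance of (P3) fails with probability at most $\exp(-p^{16}t^2)$, because different $(a,b)$ involve disjoint sets of at most $16$ edges. An instance of (P4) concerns a binomial variable whose mean exceeds both $2t|I_1|$ and $k^{1.8}$.

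By Chernoff's inequality and the union bound, the probability that one of (P1)–(P4) fails for $e$ or $\bar e$ is at most $\exp(-k^{1.7})$. Likewise a given pair is suspect with probability at most $\exp(-k^{0.98})$. The latter event depends only on edges within distance $12$.

Suppose a path of suspect pairs leads from $e$ to distance $L$. Put $f_0=e$, and let $f_{j+1}$ be the successor of the last pair on the path within distance $24$ of $f_j$. This defines $f_0,\dots,f_m$ for $m=\lfloor L/25\rfloor$, with consecutive distances at most $25$ and all mutual distances greater than $24$. Each $f_i$ is also at distance at least $k-2L$ from each $\bar f_j$. For a fixed such sequence, the events that the $f_j$ are suspect are therefore independent. So such a path exists with probability at most $(k^{O(1)}\exp(-k^{0.98}))^m\le\exp(-k^{1.45})$. ∎

Identify $(A,B)$ with the sign vector that is $+$ on $A$, $-$ on $B$ and $0$ elsewhere. Given a linear order on $V$, a *run* of a sign vector is a maximal block of equal signs in its sequence of nonzero entries. The vector is *alternating* if all runs have length one. Deleting a sign removes at most two runs, and inserting a sign removes none.

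**Proposition 5.** *There is an absolute constant $C_0$ with the following property. If $V$ has a linear order in which every pair with at least $2k-C_0\sqrt k\log k$ runs is safe, then $\chi(G)=|V|-2k+2$.*

We prove this in §§3–5, and apply it in the following form.

**Corollary 6.** *There is an absolute constant $C_1$ with the following property. If the dangerous pairs can be covered by at most $4^k2^{-C_1\rho(k)}$ balls of radius $4L$, then $\chi(G)=|V|-2k+2$.*

*Proof.* Order $V$ uniformly at random. If a ball contains a pair with at least $2k-C_0\sqrt k\log k$ runs, then its centre has at least $2k-D$ runs, where $D=\lceil C_0\sqrt k\log k\rceil+16L$. This has probability at most $2(2k)^D/\binom{2k}k=4^{-k}2^{O(\rho(k))}$. For large $C_1$, some order therefore satisfies the hypothesis of Proposition 5. ∎

## 3. The topological obstruction

Fix a linear order on $V$ and put $s=|V|-2k\ge1$. For a pair $e=(A,B)$, let $Q_e$ be the $s$-dimensional cube
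$$Q_e=\{u\in[-1,1]^V: u=1\text{ on }A,\ u=-1\text{ on }B\}.$$
Let $Q=\bigcup_e Q_e$. The faces of this cubical complex correspond to sign vectors with at least $k$ entries of each sign. The facets of a face are obtained by changing one $0$ to a sign.

**Lemma 7.** *Let $F:Q\to\mathbb R^s$ be continuous and odd. There is a set $Z$ of pairs, closed under reversal, with the following properties.*

1. *If $F$ has no zero on $\partial Q_e$, then $e\in Z$ exactly when $F:\partial Q_e\to\mathbb R^s\setminus\{0\}$ has odd degree.*
2. *For any disjoint $(k-1)$-sets $A_0,B_0$, the set $Z$ contains an even number of the pairs $(A_0+x,B_0+y)$.*
3. *$Z$ contains a path from an alternating pair $e$ to a pair at distance $L$ from $e$.*

*Proof.* All chains have coefficients in $\mathbb F_2$. By general position, approximate $F$ by an odd piecewise linear map $\tilde F$ with no zero on the $(s-1)$-skeleton of $Q$. Let $Z$ consist of those $e$ for which $\tilde F(\partial Q_e)$ is nonzero in $\tilde H_{s-1}(\mathbb R^s\setminus\{0\})=\mathbb F_2$. Then $Z$ is closed under reversal, and (1) holds if the approximation is close enough. The cubes in (2) form a cycle, since each of their facets lies in exactly two of them. This proves (2).

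For $0\le j\le s$, let $h_j$ be the sum of the $j$-dimensional faces whose sign vectors are alternating and start with $+$. Let a bar denote the antipodal image. Then
$$\partial h_j=h_{j-1}+\bar h_{j-1}\qquad(1\le j\le s).$$
Indeed, inserting a sign into an alternating word either extends it at an end or creates a run of length two, and words of the second kind arise twice.

We claim that an odd number of the cubes of $h_s$ belong to $Z$. Otherwise, normalise $\tilde F$ on the skeleton to take values in $S^{s-1}$. For $j<s$, let $g_j$ be the singular chain that is the image of the barycentric subdivision of $h_j$. By assumption there is a singular chain $g_s$ with $\partial g_s=g_{s-1}+\bar g_{s-1}$. Each $g_j$ projects to a cycle in $\mathbb{RP}^{s-1}$. The connecting map in the transfer sequence of the double cover sends the class of the $j$th cycle to that of the $(j-1)$st. As $g_0$ is a point, all these classes are nonzero. This contradicts $H_s(\mathbb{RP}^{s-1})=0$ and proves the claim.

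Let $\Sigma$ be the set of all alternating pairs, and let $Z_0$ be a path component of $Z$. The pairs in (2) have mutual distances at most $1$, so $Z_0$ also satisfies (2). We show that *the parity of $|Z_0\cap\Sigma|$ does not depend on the order defining $\Sigma$*.

Let $\Sigma'$ be defined by the order in which two consecutive elements $v,w$ are exchanged. It suffices to check that, modulo $2$,
$$\Sigma+\Sigma'=\sum_{(A_0,B_0)}\ \sum_{x,y}\,(A_0+x,B_0+y),$$
where $(A_0,B_0)$ ranges over alternating pairs of $(k-1)$-subsets of $V\setminus\{v,w\}$. Compare the coefficients of $(A,B)$.

- If $v,w$ have opposite nonzero signs, each coefficient is $1$ exactly when deleting $v,w$ leaves an alternating word.
- If $v,w$ have the same nonzero sign, both coefficients are $0$.
- Otherwise the left coefficient is $0$, and by symmetry we may assume that $B$ avoids $v,w$. For each $a\in A$, the number of $b$ for which $(A-a,B-b)$ is alternating is $0$ or $2$. So the right coefficient is even.

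Now suppose that (3) fails, and let $Z_0$ be a component containing an alternating pair $e=(A,B)$. All its members are at distance less than $L$ from $e$, so $Z_0\ne\bar Z_0$. In an order that lists $A$ first, no member of $Z_0$ is alternating. Hence $|Z_0\cap\Sigma|$ is even in the original order too. But this is the number of cubes of $h_s$ in $Z_0\cup\bar Z_0$. Summing over components contradicts the claim. ∎

## 4. The test map

Assume the hypothesis of Proposition 5. Suppose for a contradiction that $c$ is a proper colouring of $G$ with a set $\mathcal C$ of $d=s+1$ colours. Write $\operatorname{Col}(S)$ for the set of colours of the $k$-subsets of $S$. Let $H\cong\mathbb R^s$ be the sum-zero hyperplane in $\mathbb R^{\mathcal C}$, and let $\mathbf 1_\gamma$ be the basis vector of the colour $\gamma$.

Call $S$ *small* if $k\le|S|<k+R$. For each small $S$, choose $\min(2R+1,|\operatorname{Col}(S)|)$ colours from $\operatorname{Col}(S)$ and give them positive weights. Choose all these weights, over all $S$, algebraically independent over $\mathbb Q$. Let $\varphi(S)\in\mathbb R^{\mathcal C}$ be the weight vector of $S$, normalised to have sum $1$.

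A colour is *popular* in a $(k+R)$-set $S$ if at least $t$ $k$-subsets of $S$ have it. Fewer than $dt\le k^8$ of the $k$-subsets of $S$ have unpopular colours. In particular, some colour is popular in $S$.

### Random rounding

For a sign vector $\omega$, let $\omega^+$ and $\omega^-$ be its positive and negative supports. Let $\sigma(\omega)$ be the signed set of the first elements of its first $2k$ runs, or of all its runs if there are fewer. Thus $\sigma(\omega)$ is alternating. Distances between signed sets are measured by symmetric difference.

**Lemma 8.** *Let $\omega$ be a random sign vector with independent coordinates, and let $E,E'$ be events of probability at least $k^{-8}$. There are possible outcomes $\omega\in E$ and $\omega'\in E'$ with $|\sigma(\omega)\triangle\sigma(\omega')|=O(\sqrt k\log k)$.*

*Proof.* Changing coordinate $i$ can affect the run starts only at $i$ and at the next nonzero coordinate. So it moves $\sigma$ by at most $6$. Scanning from left to right shows that $\sigma$ does not change at all unless $i$ belongs to it before or after the change.

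Let $g(\omega)$ be the distance from $\sigma(\omega)$ to $\sigma(E)$. Put $m(r)=\mathbb P(g\le r)$ and $\ell=18\sqrt k$. Let $f$ equal $1$ when $g\le r$, equal $0$ when $g\ge r+\ell$, and be linear in $g$ in between. Write $\omega^{(i)}$ for $\omega$ with coordinate $i$ resampled. The Efron–Stein inequality and the symmetry between $\omega$ and $\omega^{(i)}$ give
$$\begin{aligned}\operatorname{Var}f&\le\frac12\sum_i\mathbb E\big(f(\omega)-f(\omega^{(i)})\big)^2\le\sum_i\mathbb E\Big[\big(f(\omega)-f(\omega^{(i)})\big)^2;\ i\in\sigma(\omega)\Big]\\&\le 2k(6/\ell)^2\,m(r+2\ell)=\tfrac29\,m(r+2\ell).\end{aligned}$$
If $m(r+2\ell)\le\frac12$, then $\operatorname{Var}f\ge m(r)/2$, and so $m(r+2\ell)\ge2m(r)$. Hence $m(r)>\frac12$ for some $r=O(\sqrt k\log k)$. The same holds for $E'$, so the two neighbourhoods intersect. ∎

For $u\in Q$, define a random sign vector $\omega$ with independent coordinates: $\omega_i=\operatorname{sign}(u_i)$ with probability $\max(2|u_i|-1,0)$, and $\omega_i=0$ otherwise. For $0<\tau<\frac12$ put
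$$A_\tau=\{i:u_i>\tau\}\supseteq\omega^+,\qquad B_\tau=\{i:u_i<-\tau\}\supseteq\omega^-.$$

If $A_\tau$ is small, put $\Phi^+(u,\tau)=\varphi(A_\tau)$. Otherwise, list the elements of $A_\tau$ as follows: first $\sigma(\omega)^+$, then the rest of $\omega^+$, then the rest of $A_\tau$, each group in increasing order. Let $S^+(\omega,\tau)$ consist of the first $k+R$ elements of this list. Let $\Phi^+(u,\tau)$ be the vector with sum $1$ whose $\gamma$-coordinate is proportional to
$$\max\Big(\mathbb P\big[\gamma\text{ is popular in }S^+(\omega,\tau)\big]-\frac1{2d},\ 0\Big).$$
This is well defined because some colour is popular with probability at least $1/d$. Define $S^-$ and $\Phi^-$ in the same way with signs reversed, and put
$$F(u)=\int_0^{1/2}\big(\Phi^+(u,\tau)-\Phi^-(u,\tau)\big)\,d\tau\in H .$$
The map $F$ is odd. It is continuous by dominated convergence, since the integrand is continuous at $u$ whenever $\tau$ differs from every $|u_i|$. Let $Z$ be the set given by Lemma 7 for $F$.

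On a single cube $Q_e$, define $F_\theta$ for $0\le\theta\le1$ by the same formulas, but multiply the probability that $\omega_i\ne0$ by $\theta$ for each $i\in O_e$. This is a homotopy with $F_1=F|_{Q_e}$. For $\theta=0$ we have $\omega=e$, so $S^+(\omega,\tau)$ is $A$ together with the first $R$ elements of $A_\tau\setminus A$.

### Zeros of the test map

Call a pair *central* if it is within distance $L+2$ of an alternating pair. Central pairs have at least $2k-4(L+2)$ runs, so they are safe.

Fix a central pair $e=(A,B)$ that is not weak, a point $u\in Q_e$, and $\theta\in[0,1]$. We use the following terms and their right-hand versions.

- The *left sets* are the small sets among the $A_\tau$. There are at most $R$ of them, and they contain $A$.
- The *left light* colours are those in the support of $\varphi(S)$ for some left set $S$. There are at most $R(2R+1)=210$ of them.
- The *left heavy* colours are those in the support of $\Phi^+(u,\tau)$ for some $\tau$ with $A_\tau$ not small.
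- A set $S$ disjoint from $B$ *left-excludes* $\gamma$ if no $k$-set near $B$ and disjoint from $S$ has colour $\gamma$.

Let $\Gamma^\pm$ be the support of $\int\Phi^\pm\,d\tau$. Each value of $A_\tau$ is taken on an interval of positive length, so $\Gamma^+$ consists of all left light and left heavy colours. By definition,

> $(*)$ a subset of $\{i:u_i>0\}$ cannot left-exclude $c(B)$ or a right light colour.

**Lemma 9.** *The following statements hold, as do their mirror images.*

*(a) No colour is both left heavy and right heavy.*

*(b) Suppose that $\theta=0$ or that there is a right set. If the number of left heavy colours is between $1$ and $q$, then one of them is left-excluded by a $(k+R)$-set $S\subseteq\{i:u_i>0\}$. When $\theta=0$ we may take $S\supseteq A$.*

*(c) If $x\in O_e$ and $|\operatorname{Col}(A+x)|\le q$, then $A+x$ left-excludes a colour of $\operatorname{Col}(A+x)$.*

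*(d) Suppose there are no heavy colours and $F_\theta(u)$ is a multiple, possibly zero, of some $\mathbf 1_\beta-\mathbf 1_\alpha$. Then every left set $S$ satisfies $|\operatorname{Col}(S)|\le2R$ and $\operatorname{Col}(S)\subseteq\Gamma^+$.*

*Proof.* Every outcome $\omega$ agrees with $e$ on $A\cup B$, so $|\sigma(\omega)|\ge2k-4(L+2)$. If $C_0$ is large enough, each pair constructed below is safe, because it contains all but $O(\sqrt k\log k)$ elements of some $\sigma(\omega)$.

(a) Suppose $\gamma$ is heavy on both sides. By Lemma 8 there are $\tau,\tau'$ and outcomes $\omega,\omega'$ such that $\gamma$ is popular in both $S=S^+(\omega,\tau)$ and $S'=S^-(\omega',\tau')$, and $|\sigma(\omega)\triangle\sigma(\omega')|=O(\sqrt k\log k)$. The sets $S,S'$ are disjoint, since $u$ is positive on one and negative on the other. Choose $k$-sets with $\sigma(\omega)^+\subseteq A'\subseteq S$ and $\sigma(\omega')^-\subseteq B'\subseteq S'$. The pair $(A',B')$ is safe, and (P2) gives an edge of $G$ with both ends coloured $\gamma$, a contradiction.

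(b) The hypothesis ensures that $|\omega^-\setminus B|<R$ for every outcome. Take $\tau$ with $A_\tau$ not small. A colour that is not left heavy is popular in $S^+(\omega,\tau)$ with probability at most $1/(2d)$. So for some outcome, all popular colours of $S=S^+(\omega,\tau)$ are left heavy. Choose a $k$-set with $\sigma(\omega)^+\subseteq A'\subseteq S$. The pair $(A',B)$ is safe.

If $S$ left-excludes none of its popular colours, represent each of them by a $k$-set near $B$ and disjoint from $S$. By (P1), these sets have more than $k^8$ common neighbours in $S$. All of those have unpopular colours, which is impossible.

(c) Otherwise, represent each colour of $\operatorname{Col}(A+x)$ by a $k$-set near $B$ and disjoint from $A+x$. By (P0) these sets have a common neighbour in $A+x$, and no colour is available for it.

(d) The weight vector of $S$ lies in the span of at most $2R$ vectors: $\mathbf 1_\beta-\mathbf 1_\alpha$ and the weight vectors of the other left and right sets. If $S$ had $2R+1$ weights, they would satisfy a nontrivial linear relation over the field generated by the other weights. So $S$ has at most $2R$ weights, which means that all its colours were chosen. ∎

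**Lemma 10.** *If $F_\theta(u)=0$, then $u$ is the centre of $Q_e$ and $c(A)=c(B)$.*

*Proof.* We have $\Gamma^+=\Gamma^-$. By Lemma 9(a), every left heavy colour is right light. If one exists, then there is a right set, and Lemma 9(b) contradicts $(*)$. By symmetry there are no heavy colours.

Suppose $u_x>0$ for some $x\in O_e$. Then $A+x$ lies in a left set. By Lemma 9(d), all its colours are right light, and Lemma 9(c) contradicts $(*)$. The case $u_x<0$ is symmetric. So $u$ is the centre, where $F_\theta(u)=\frac12(\mathbf 1_{c(A)}-\mathbf 1_{c(B)})$. ∎

## 5. Rigidity

Call $e=(A,B)$ *tight* if $A$ and $B$ have the same colour $\alpha$ and there is a bijection $\beta:O_e\to\mathcal C\setminus\{\alpha\}$ with
$$\operatorname{Col}(A+x)=\operatorname{Col}(B+x)=\{\alpha,\beta(x)\}\qquad\text{for all }x\in O_e .$$

**Lemma 11.** *If $e\in Z$ is central and not weak, then $e$ is tight.*

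*Proof.* Write $O=O_e$. By Lemmas 7 and 10, $F_0$ has odd degree on $\partial Q_e$. So it has a zero, that zero is the centre, and $c(A)=c(B)=:\alpha$.

Identify $Q_e$ with $[-1,1]^O$. On $[-\frac12,\frac12]^O$ the map $F_0$ is positively homogeneous and piecewise linear, with coefficients in the field $K$ generated by the weights. Extend it homogeneously and drop the $\alpha$-coordinate, which is an isomorphism on $H$. We obtain a map
$$\Psi:\mathbb R^O\to\mathbb R^{\mathcal C\setminus\{\alpha\}}$$
that vanishes only at $0$ and has odd degree on the unit sphere. Hence $\Psi$ is surjective. So is every continuous positively homogeneous map sufficiently close to $\Psi$ on the unit sphere.

*Step 1. Each colour $\beta\ne\alpha$ lies in $\operatorname{Col}(B+y)$ for at most $R$ elements $y\in O$, and likewise for $A$.*

Choose $u$ such that $F_0(u)$ is a positive multiple of $\mathbf 1_\beta-\mathbf 1_\alpha$. Then
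$$\Gamma^-\subseteq\Gamma^+\cup\{\alpha\},\qquad \beta\in\Gamma^+\subseteq\Gamma^-\cup\{\beta\}.$$
By Lemma 9(a), each right heavy colour is $\alpha$ or is left light. The mirror images of Lemma 9(b) and $(*)$ then show that there are none. So every colour of $\Gamma^+\setminus\{\beta\}$ is right light, and $|\Gamma^+|\le211$.

If there is a left heavy colour, Lemma 9(b) gives a $(k+R)$-set $S\supseteq A$ that left-excludes a colour of $\Gamma^+$. If not, then $\beta$ is left light, so some left set contains a set $S=A+x$ with $x\in O$. By Lemma 9(c) and (d), this $S$ left-excludes a colour of $\Gamma^+$. In both cases $(*)$ shows that the excluded colour is $\beta$. Thus $\beta\in\operatorname{Col}(B+y)$ implies $y\in S\setminus A$. The statement for $A$ is symmetric.

*Step 2. For each $\beta\neq\alpha$ there is $x\in O$ such that $\beta\in\operatorname{Col}(A+x)$ and $A+x$ left-excludes $\beta$.*

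For $x\in O$, choose nonnegative vectors $\mathbf a_x$ and $\mathbf b_x$ with supports $\operatorname{Col}(A+x)\setminus\{\alpha\}$ and $\operatorname{Col}(B+x)\setminus\{\alpha\}$. Take their nonzero entries, say $N$ in total, algebraically independent over $K$ and so small that
$$\Psi'(v)=\Psi(v)+\sum_{v_x>0}v_x\mathbf a_x+\sum_{v_y<0}v_y\mathbf b_y$$
is surjective. Solve $\Psi'(v)=\mathbf 1_\beta$. Let $X$ and $Y$ be the positive and negative supports of $v$, and let $m=|X|+|Y|\ge1$.

All negative contributions to $\Psi'(v)$ are supported on colours of $k$-sets near $B$ and contained in $B\cup Y$. So if $x\in X$ and $A+x$ left-excludes $\gamma\in\operatorname{Col}(A+x)$, then $\Psi'(v)_\gamma>0$. This forces $\gamma=\beta$, and we are done. Similarly, no $B+y$ with $y\in Y$ right-excludes one of its own colours, since $\Psi'(v)$ has no negative coordinate.

By Lemma 9(c) we may therefore assume that each of the $m$ vectors $\mathbf a_x$ $(x\in X)$ and $\mathbf b_y$ $(y\in Y)$ has at least $q$ nonzero entries. By Step 1, the union $\Gamma$ of their supports has size at least $qm/(2R)>m$.

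For each $\gamma\in\Gamma$, the $\gamma$-coordinate of the equation $\Psi'(v)=\mathbf 1_\beta$ expresses one entry indexed by $\gamma$ rationally over $K$ in terms of $v$ and the other entries indexed by $\gamma$. Hence the field generated by $v$ and all $N$ entries has transcendence degree at most $m+N-|\Gamma|<N$ over $K$. This contradicts algebraic independence.

*Step 3.* Fix $\beta\ne\alpha$. Take $x$ from Step 2, and $y$ from its mirror image. Since $\beta\in\operatorname{Col}(B+y)$ and $A+x$ left-excludes $\beta$, we have $x=y=:x_\beta$. For $x'\in O\setminus\{x_\beta\}$, the colour $\beta$ lies in neither $\operatorname{Col}(A+x')$ nor $\operatorname{Col}(B+x')$.

By (P0), each $A+x$ contains a neighbour of $B$, whose colour is not $\alpha$. So $\beta\mapsto x_\beta$ maps $\mathcal C\setminus\{\alpha\}$ onto $O$. Both sets have size $s$, so this is a bijection, and $e$ is tight. ∎

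**Lemma 12.** *If $e\in Z$ is within distance $L$ of an alternating pair, then $e$ is suspect.*

*Proof.* Suppose not. All pairs within distance $2$ of $e=(A,B)$ are then central and not weak, so those in $Z$ are tight. Write $O=O_e$, and let $\alpha$ and $\beta(\cdot)$ be as in the definition of tightness.

Call $a\in A$ *movable* if $(A-a+x,B)\in Z$ for some $x\in O$, and define movable $b\in B$ similarly. Call $e$ *left-flexible* if fewer than $t$ elements of $A$ are immovable, and *right-flexible* if the same holds for $B$.

*Step 1. The pair $e$ is left- or right-flexible. So is every member of $Z$ at distance $1$ from $e$.*

The argument uses only pairs within distance $1$ of the pair considered, so it suffices to give it for $e$. Put
$$X(a)=\{x\in O:c(A-a+x)=\alpha\},\qquad Y(b)=\{y\in O:c(B-b+y)=\alpha\}.$$
Let $\Lambda(a)$ consist of $\min(2,|X(a)|)$ elements of $X(a)$, together with the element $\xi\in O$ satisfying $\operatorname{Col}(B+a)=\{\alpha,\beta(\xi)\}$, if there is one. Define $\Lambda(b)$ symmetrically. If $(a,b)$ is full for these lists, then

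> $(**)$ there are no distinct $x\in X(a)$ and $y\in Y(b)$.

Indeed, such elements could be chosen from the lists, and they would give a monochromatic edge of $G$.

Let $(a,b)$ be full. By Lemma 7(2), $Z$ contains a pair $e'=(A-a+x,B-b+y)\ne e$. It is tight, hence monochromatic, hence not an edge of $G$. We claim that $x=a$ or $y=b$. The other cases are as follows.

- Suppose $x=b$ and $y=a$. This contradicts fullness.
- Suppose $x,y\in O$. The colour of $e'$ lies in $\{\alpha,\beta(x)\}\cap\{\alpha,\beta(y)\}=\{\alpha\}$, contradicting $(**)$.
- Suppose $x\in O$ and $y=a$. Fullness gives $x\notin\Lambda(a)$. By tightness of $e'$, the set $B+a=(B-b+a)+b$ has exactly two colours. So $\operatorname{Col}(B+a)=\{\alpha,\beta(\xi)\}$ with $\xi\in\Lambda(a)$, and $\xi\ne x$. The colour of $e'$ lies in $\operatorname{Col}(A+x)\cap\operatorname{Col}(B+a)=\{\alpha\}$, so $x\in X(a)$. The bijection $\beta'$ of $e'$ has $\beta'(b)=\beta(\xi)$, so $\beta'(\xi)\ne\beta(\xi)$. The set $B-b+\xi$ lies in both $B+\xi$ and $(B-b+a)+\xi$, so its colour is $\alpha$. Thus $\xi\in Y(b)$, contradicting $(**)$.
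- The case $x=b$, $y\in O$ is symmetric.

So $a$ or $b$ is movable whenever $(a,b)$ is full. Step 1 follows from (P3).

*Step 2.* By symmetry assume that $e$ is left-flexible. For each movable $a$, choose $f(a)\in O$ with
$$e_a=(A-a+f(a),B)\in Z.$$
Then $f(a)\in X(a)$. By (P0) applied to the single set $B$, each fibre of $f$ has size at most $k-\kappa$. The domain of $f$ has size more than $k-t$.

We can therefore partition $O=O_1\cup O_2$ so that $I_1=f^{-1}(O_1)$ and $I_2=f^{-1}(O_2)$ both have size at least $\kappa/2$. To do so, let $I_1$ be a single fibre of size at least $\kappa/2$ if one exists, and otherwise add fibres until that size is reached.

Fewer than $2t$ elements $b$ have $Y(b)\neq\emptyset$. Otherwise, for some $i$, there are $t$ elements $b$ with $Y(b)\cap O_i\ne\emptyset$. Applying (P3) to these and to $I_{3-i}$ contradicts $(**)$.

*Step 3. Every $e_a$ is left-flexible.*

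If not, $e_a$ is right-flexible by Step 1. Then more than $k-t$ elements $b$ have some $y\in O+a$ with $c(B-b+y)=\alpha$. By (P0) for $\bar e_a$, at most $k-\kappa$ of them can use $y=a$. So at least $\kappa-t\ge2t$ of them have $Y(b)\ne\emptyset$, contradicting Step 2.

*Step 4.* If $(A_1,B)$ and $(A_1-a'+x',B)$ are distinct tight pairs, then
$$\operatorname{Col}(B+x')=\operatorname{Col}(A_1+x')=\operatorname{Col}(B+a').$$
Fix $a\in I_1$. By Step 3, for all but fewer than $t$ elements $a'\in I_2$ there is $x'\in O_{e_a}$ with $(A-a-a'+f(a)+x',B)\in Z$. Apply the identity to this pair and $e_a$, and then to $e_{a'}$ and $e$. It gives
$$\operatorname{Col}(B+x')=\operatorname{Col}(B+a')=\operatorname{Col}(B+f(a')).$$
Both $x'$ and $f(a')$ lie in $O_{e_a}$, so tightness of $e_a$ forces $x'=f(a')$. Hence $A-a-a'+f(a)+f(a')$ has colour $\alpha$ and is not adjacent to $B$. Summing over $a\in I_1$ contradicts (P4). ∎

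**Proof of Proposition 5.** Take the path from Lemma 7(3), and stop it when it first reaches distance $L$ from its alternating starting pair $e$. By Lemma 12 all its members are suspect. So $e$ is dangerous, contrary to the hypothesis. Thus $\chi(G)\ge|V|-2k+2$. The reverse inequality holds because $G$ is a subgraph of the Kneser graph. ∎

## 6. Proofs of the theorems

For a spanning subgraph $G$ of $KG_{n,k}$, consider two conditions.

**(R1)** Every nonempty independent family has a member that is disjoint from at most $5^k$ other members.

**(R2)** For every $k^2$-set $S$ and all $k$-sets $B_x$ $(x\in S)$ disjoint from $S$, some $k$-set $A\subseteq S$ is adjacent to $B_x$ for every $x\in A$.

**Lemma 13.** *Let $G$ satisfy (R1) and (R2), and let $c$ be a proper colouring of $G$ with $n-2k+1$ colours. There is a set $V$ of size $\min(n,k^7)$ on whose $k$-subsets $c$ uses at most $|V|-2k+1$ colours.*

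*Proof.* We show that if $|W|=h>k^7$ and $c$ uses at most $h$ colours on the $k$-subsets of $W$, then the members of some nonempty colour class in $W$ have a common element. Deleting that element removes a colour, and repeating this proves the lemma.

Suppose that no class has a common element. By (R1), order each class so that every member is disjoint from at most $5^k$ later members. Let $A$ be the first member of a class. For $x\in A$, let $A_x$ be the first member avoiding $x$. Choose $x_0\in A$ with $A_{x_0}$ latest. Call $x_0$ the *centre* and $A_{x_0}$ the *witness* of the class. Mark the at most $k^2$ sets $\{x,y\}$ with $x\in A$ and $y\in A_x$.

A member avoiding $x_0$ comes no earlier than $A$ or any $A_x$. Apart from at most $(k+1)5^k$ *exceptional* members, it meets all these sets, and so it contains a marked $2$-set.

At least $h/2$ elements of $W$ are the centre of at most one class. Choose a uniformly random $k^2$-subset $S$ of these elements. The expected number of marked or exceptional sets contained in $S$, over all classes, is at most
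$$hk^2(2k^2/h)^2+h(k+1)5^k(2k^2/h)^k<1 .$$
Fix $S$ containing none. Then every $k$-subset of $S$ contains the centre of its class. If $x\in S$ is a centre, let $B_x$ be the witness of its class. It is disjoint from $S$ because $S$ contains no marked set. For the other $x\in S$, let $B_x$ be any $k$-set disjoint from $S$. By (R2), some $k$-subset of $S$ is adjacent to the witness of its own class, a contradiction. ∎

**Proof of Theorem 1.** (a) The hypothesis implies that $k\to\infty$ and $\log n\le4^k2^{-C\rho(k)}$. If $n=2k$, then whp the graph has an edge, as required. So let $n>2k$.

A union bound over families of each size $m$ shows that (R1) fails with probability at most
$$\sum_{m\ge1}\big(n^k\exp(-p5^k/2)\big)^m=o(1).$$
In an instance of (R2), different sets $A$ involve disjoint sets of at most $k$ edges. Since $\binom{k^2}{k}\ge k^k$, condition (R2) fails with probability at most $n^{k^2(k+1)}\exp(-(pk)^k)=o(1)$.

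Fix $V\subseteq[n]$ of size $\min(n,k^7)$, and put $m=\lceil2k^7\log n\rceil$. Call a family of pairs in $V$ *separated* if each member is at distance more than $4L$ from the other members and their reverses. The members of a separated family are dangerous independently. By Lemma 4, a separated family of $m$ dangerous pairs exists with probability at most
$$\big(k^{14k}\exp(-k^{1.4})\big)^m\le\exp(-m)\le n^{-2k^7}.$$
So whp no $V$ has such a family. Taking a maximal separated family of dangerous pairs, we see that in every $V$ the dangerous pairs are covered by $2m$ balls of radius $4L$.

If $C\ge C_1+1$, then $2m\le4^k2^{-C_1\rho(k)}$. By Corollary 6, the $k$-subsets of every such $V$ need $|V|-2k+2$ colours. Lemma 13 completes the proof.

(b) Here $\binom{2k}k=o(\log n)$. Take $\lfloor n/2k\rfloor$ disjoint $2k$-sets. Independently, each spans no edge with probability $(1-p)^{\binom{2k}k/2}=n^{-o(1)}$. So whp one of them, say $T$, spans no edge. Give one colour to all $k$-subsets of $T$, and colour every other $k$-set by its least element outside $T$. This is a proper colouring with $n-2k+1$ colours. ∎

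**Proof of Theorem 2.** We prove the bound $T=\lceil4^k2^{-(C_1+1)\rho(k)}\rceil$. The case $n=2k$ is immediate. Otherwise suppose that every class spans fewer than $T$ edges, and obtain $G$ by deleting all monochromatic edges.

The deleted edges have maximum degree less than $T\le4^k$. So (R1) holds. So does (R2), because at most $k^24^k<\binom{k^2}k$ choices of $A$ can fail. Take $V$ from Lemma 13. Fewer than $k^7T$ edges were deleted inside $V$.

By Lemma 4 with $p=1$, the full Kneser graph on $V$ has no dangerous pair. Every dangerous pair of $G$ in $V$ is therefore within distance $2L$ of one of the two orientations of a deleted edge. Since $2k^7T\le4^k2^{-C_1\rho(k)}$, Corollary 6 contradicts the choice of $V$. ∎

**Proof of Theorem 3.** Write $r=2j$ and $d=\chi(KG^r_{n,k})-1$, and put $K=2k+d-1$. The Alon–Frankl–Lovász formula gives
$$n\ge rk+(r-1)(d-1)=jK+(j-1)(d-1),$$
and therefore $\chi(KG^j_{n,K})>d$.

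Consider any $d$-colouring of the $k$-sets. By the proof of Theorem 2, every $K$-set contains $T$ Kneser edges that are monochromatic in a single colour. Give the $K$-set that colour. Some $j$ disjoint $K$-sets then receive the same colour. Choosing one of the $T$ edges in each of them gives $T^j$ distinct monochromatic edges of $KG^r_{n,k}$.

There are at most $n^{rkT}$ possibilities for the $j$ families of $T$ edges. So the probability that $KG^r_{n,k}(p)$ is $d$-colourable is at most
$$\exp\big(rkT\log n-pT^j\big).$$
For $C\ge C_1+2$ we have $k\log n=o(pT)$. Since $j\ge2$, this probability tends to $0$. ∎

## 7. Remaining questions

The exponent $1/25000$ has not been optimised, but some polynomial lower bound on $p$ is necessary when $n>2k$. The graph $KG_{2k+1,k}$ has degree $k+1$, odd girth $2k+1$ and at most $2\cdot4^k$ vertices. For $p\le1/(3k+3)$, the expected number of odd cycles in its random subgraph tends to $0$ as $k\to\infty$. Two colours then suffice on a fixed $(2k+1)$-set, so $n-2k+1$ suffice in total.

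We have not determined the threshold in $p$, the exact minimum number of monochromatic edges, or whether Theorem 3 holds for odd $r$.
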